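\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\QHom}{QHom}
\DeclareMathOperator{\coker}{coker}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fq}{{\mathbb{F}_q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\FF}{\underline{\mathcal{F}}}
\newcommand{\MM}{\underline{M}}
\newcommand{\s}{\sigma^\ast}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\numberwithin{equation}{section}

\title{Pure Anderson Motives, Abelian $\tau$-Sheaves,\\ and Chains of Lattices}
\author{Claude}
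\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Anderson's pure motives and Hartl's abelian $\tau$-sheaves are two function field counterparts of abelian varieties. Bornhofen and Hartl proved that their quasi-isogeny categories are equivalent when the characteristic is different from $\infty$. We give a short self-contained proof over an arbitrary base field, including the refinement that every pure motive comes from an abelian $\tau$-sheaf with relatively prime period. One formula produces the abelian $\tau$-sheaf, and one inclusion of lattices decides whether a morphism extends to it, whatever the weights are.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Over function fields the role of elliptic curves is played by Drinfeld modules \cite{Dr74}, which can also be described as chains of vector bundles, the elliptic sheaves \cite{Dr77}. Each description has a version in higher dimension. The first leads to the \emph{pure $t$-motives} of Anderson \cite{An}, and more generally to \emph{pure $A$-motives}. The second leads to the \emph{abelian $\tau$-sheaves} of Hartl \cite{Ha}, which are better suited to moduli problems.

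Let $C$ be a curve over $\Fq$ with a rational point $\infty$ and let $L\supset\Fq$ be a field. A pure $A$-motive is a vector bundle on $C_L\smallsetminus\{\infty\}$ with a Frobenius linear map $\tau$, such that a power $\tau^l$ carries some lattice $\Lambda$ at $\infty$ to $z^{-k}\Lambda$, where $z$ is a uniformizer. An abelian $\tau$-sheaf is an increasing periodic chain of vector bundles on all of $C_L$, along which $\tau$ moves by one step. If its characteristic is different from $\infty$, removing the point $\infty$ turns it into a pure $A$-motive. The main theorem of Bornhofen and Hartl \cite[Theorem~3.1 and Corollary~6.12]{BH} says that every pure $A$-motive arises in this way, even with $k$ and $l$ relatively prime, and that one obtains an equivalence of the quasi-isogeny categories. We reprove these statements (\ref{ThmExtend}, \ref{ThmEquiv}).

The proof in \cite{BH}, the only one known to us, changes the lattice twice, first to make the period relatively prime and then to make the chain increasing \cite[1.4, 3.1]{BH}. For objects of equal weight it compares morphisms through their generic fibers, by pushing forward to $\mathbb{P}^1$ and studying denominators over an algebraic closure of $L$ \cite[6.9, 6.10]{BH}. Different weights are handled by separate vanishing results \cite[2.9, 3.4]{BH}. We replace these steps by two observations on lattices at $\infty$. Write $T\Lambda$ for the lattice spanned by $\tau(\Lambda)$.
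\begin{enumerate}
\item The lattices $\Lambda_i=\sum_{n=0}^{l-1}z^{\lceil (n-i)k/l\rceil}\,T^n\Lambda$ for $i\in\Z$ form the required chain (\ref{LemChain}). Monotonicity and the relatively prime period can be read off from the exponents.
\item A morphism maps a lattice $\Lambda$ into a lattice $\Lambda'$ if and only if it maps $T\Lambda$ into $T\Lambda'$ (\ref{LemTransport}). So it has the same pole order on all members of a chain.
\end{enumerate}
The only other ingredient is a count of Euler characteristics. No case distinction on the weights is needed, and the vanishing of morphisms between different weights becomes a consequence (\ref{CorWeight}). The study of denominators is not needed either. We recall it after the proof is finished, only to explain the name of the two categories (\ref{PropGeneric}).

Several of the ideas are older. Hartl \cite[\S2]{Ha} showed that in characteristic different from $\infty$ an abelian $\tau$-sheaf is determined by one bundle together with $\tau$. Our dictionary \ref{PropDict} is a form of this fact, and its dimension count is the one in \cite[3.1]{BH} with Euler characteristics in place of degrees. Chains of lattices go back to Drinfeld \cite{Dr77}; see also Mornev \cite[\S4]{Mo}, and \'Alvarez \cite[\S2]{Al} for a higher dimensional correspondence with different definitions. Summing Frobenius translates of a lattice is a standard device, which underlies both modifications in \cite{BH}. Our sum with rounded exponents is an equal characteristic analog of the smallest minimal Dieudonn\'e module, in the sense of Oort \cite{Oo}, that contains a given one; see Lau, Nicole and Vasiu \cite[\S5.4]{LNV} and Yu \cite[Lemma~2.4]{Yu}. No result of these articles is used in our proofs.

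\subsection*{Notation}

Throughout we fix the following data.

\medskip
\noindent
\begin{tabular}{@{}p{0.22\textwidth}@{}p{0.78\textwidth}@{}}
$C$, $\infty$ & a smooth projective geometrically irreducible curve over $\Fq$ and a point in $C(\Fq)$,\\
$A$, $Q$ & the coordinate ring of $C\smallsetminus\{\infty\}$ and its fraction field,\\
$z\in Q$ & a uniformizer at $\infty$,\\
$L$ & any field containing $\Fq$, not necessarily perfect,\\
$C_L$, $A_L$ & the base changes of $C$ and $A$ to $L$,\\
$K$ & the function field of $C_L$,\\
$R\subset K$ & the local ring of $C_L$ at $\infty$, a discrete valuation ring with $R/zR=L$,\\
$c$ & an $\Fq$-morphism $\Spec L\to\Spec A$, called the \emph{characteristic},\\
$J\subset A_L$ & the ideal of the graph of $c$, generated by all $a\otimes1-1\otimes c^\ast(a)$,\\
$\mathcal{J}\subset\mathcal{O}_{C_L}$ & the ideal sheaf of this graph,\\
$\sigma$ & the endomorphism $a\otimes b\mapsto a\otimes b^q$ of $A_L$, and also the corresponding endomorphisms of $K$ and $C_L$.
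\end{tabular}

\medskip
\noindent
All motives and abelian $\tau$-sheaves are over $L$ and have characteristic $c$. Since $\sigma$ fixes $z$ and maps $R^\times$ into itself, it preserves the valuation at $\infty$. For a divisor $D$ on $C$ we write $\F(D)$ for the twist of a sheaf $\F$ on $C_L$ by the pullback of $D$.

\section{Pure $A$-motives and lattices}

We begin with the definition from \cite[\S1]{BH}.

\begin{Definition}[Pure $A$-motive]\label{DefMotive}
A \emph{pure $A$-motive} $\MM=(M,\tau)$ of rank $r$ and dimension $d$ is a locally free $A_L$-module $M$ of rank $r$ with an injective $A_L$-linear map $\tau:\s M\to M$ having two properties.
\begin{enumerate}
\item $\dim_L\coker\tau=d$ and $J^d\cdot\coker\tau=0$.
\item There are integers $k,l>0$ and a locally free extension $\CM$ of $M$ to $C_L$ for which $\tau^l$ induces an isomorphism from $(\s)^l\CM$ to $\CM(k\cdot\infty)$ on the stalks at $\infty$.
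\end{enumerate}
For $r>0$ its \emph{weight} is $d/r$. A \emph{morphism} $\MM\to\MM'$ is an $A_L$-linear map $f:M\to M'$ with $f\circ\tau=\tau'\circ\s f$.
\end{Definition}

Put $V:=M\otimes_{A_L}K$. We also write $\tau$ for the $\sigma$-linear map $v\mapsto\tau(v\otimes1)$ on $V$. It takes $K$-bases to $K$-bases, because $\s V\to V$ is injective and hence bijective. For a second motive $\MM'$ we consider the $Q$-vector space
\[
\Hom_\tau(V,V')\;:=\;\{\,f\in\Hom_K(V,V') : f\tau=\tau'f\,\}.
\]
Its elements with $f(M)\subset M'$ form the $A$-submodule $\Hom(\MM,\MM')$.

A \emph{lattice} is a finitely generated $R$-submodule $\Lambda\subset V$ which spans $V$, or equivalently the $R$-span of a $K$-basis. Let $T\Lambda$ be the $R$-span of $\tau(\Lambda)$. If $(e_j)$ is a basis of $\Lambda$, then $T\Lambda$ is the lattice with basis $(\tau e_j)$. The operator $T$ commutes with sums of lattices and with multiplication by powers of $z$. We use the same letter $T$ for $V'$.

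The locally free extensions of $M$ to $C_L$ correspond to the lattices. Namely, $\Lambda$ gives the subsheaf $\CM_\Lambda$ of the constant sheaf $V$ which is $M$ on $\Spec A_L$ and has stalk $\Lambda$ at $\infty$. So property 2 asks for a lattice $\Lambda$ with
\begin{equation}\label{EqPure}
T^l\Lambda\;=\;z^{-k}\Lambda .
\end{equation}

\begin{Definition}\label{DefChain}
A \emph{chain} in $\MM$ of \emph{period} $(k,l)$, for integers $k,l>0$, is a sequence of lattices $(\Lambda_i)_{i\in\Z}$ such that
\[
\Lambda_i\subset\Lambda_{i+1},\qquad T\Lambda_i=\Lambda_{i+1},\qquad \Lambda_{i+l}=z^{-k}\Lambda_i\qquad\text{for all }i\in\Z.
\]
\end{Definition}

\begin{Lemma}\label{LemChain}
Let $\Lambda$ satisfy \eqref{EqPure} and write $w:=k/l=k_0/l_0$ in lowest terms. Then the lattices
\[
\Lambda_i\;:=\;\sum_{n=0}^{l-1}z^{\lceil(n-i)w\rceil}\,T^n\Lambda\qquad(i\in\Z)
\]
form a chain in $\MM$ of period $(k_0,l_0)$.
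\end{Lemma}

\begin{proof}
For $n\ge0$ put $S_{i,n}:=z^{\lceil(n-i)w\rceil}T^n\Lambda$. Comparing exponents we see that
\[
S_{i,n}\subset S_{i+1,n},\qquad TS_{i,n}=S_{i+1,n+1},\qquad S_{i+l_0,n}=z^{-k_0}S_{i,n}.
\]
Sum these relations over $0\le n<l$. In the middle one use that $S_{i+1,l}=S_{i+1,0}$, which follows from $lw=k$ and \eqref{EqPure}.
\end{proof}

\begin{Lemma}\label{LemTransport}
Let $f\in\Hom_\tau(V,V')$ and let $\Lambda\subset V$ and $\Lambda'\subset V'$ be lattices. Then
\[
f(\Lambda)\subset\Lambda'\quad\Longleftrightarrow\quad f(T\Lambda)\subset T\Lambda'.
\]
\end{Lemma}

\begin{proof}
Take bases $(e_j)$ of $\Lambda$ and $(e'_h)$ of $\Lambda'$ and write $f(e_j)=\sum_h x_{hj}e'_h$ with $x_{hj}\in K$. Then $f(\tau e_j)=\sum_h\sigma(x_{hj})\,\tau'e'_h$, and $x_{hj}$ lies in $R$ if and only if $\sigma(x_{hj})$ does.
\end{proof}

\section{Abelian $\tau$-sheaves}

The next definition is that of \cite[\S2]{BH}, for our characteristic $c$, which avoids $\infty$.

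\begin{Definition}[Abelian $\tau$-sheaf]\label{DefSheaf}
An \emph{abelian $\tau$-sheaf} $\FF$ of rank $r$ and dimension $d$ consists of locally free sheaves $\F_i$ of rank $r$ on $C_L$ and injective homomorphisms $\Pi_i:\F_i\to\F_{i+1}$ and $\tau_i:\s\F_i\to\F_{i+1}$ for $i\in\Z$. One requires that for some integers $k,l>0$ with $ld=kr$ and for all $i$
\begin{enumerate}
\item $\Pi_{i+1}\circ\tau_i=\tau_{i+1}\circ\s\Pi_i$,
\item the image of $\Pi_{i+l-1}\circ\dots\circ\Pi_i$ is $\F_{i+l}(-k\cdot\infty)$,
\item $\dim_L\coker\Pi_i=d$,
\item $\dim_L\coker\tau_i=d$ and $\mathcal{J}^d\cdot\coker\tau_i=0$.
\end{enumerate}
We call $(k,l)$ a \emph{period} of $\FF$. A \emph{morphism} $\FF\to\FF'$ is a family of homomorphisms $f_i:\F_i\to\F'_i$ with $f_{i+1}\circ\Pi_i=\Pi'_i\circ f_i$ and $f_{i+1}\circ\tau_i=\tau'_i\circ\s f_i$.
\end{Definition}

Twisting all $\F_i$ by a divisor $D$ on $C$ gives an abelian $\tau$-sheaf $\FF(D)$. Restricting to $\Spec A_L$ gives the pair
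\[
\MM(\FF)\;:=\;\bigl(\Gamma(\Spec A_L,\F_0),\ \Pi_0^{-1}\circ\tau_0\bigr).
\]

\begin{Proposition}\label{PropDict}
\begin{enumerate}
\item Let $\MM$ be a pure $A$-motive of rank $r$ and dimension $d$ with a chain $(\Lambda_i)$ of period $(k,l)$. Then the sheaves $\F_i:=\CM_{\Lambda_i}$, the inclusions between them, and the maps induced by $\tau$ form an abelian $\tau$-sheaf $\FF$ of rank $r$, dimension $d$ and period $(k,l)$, and $\MM(\FF)=\MM$.
\item For every abelian $\tau$-sheaf $\FF$ the pair $\MM(\FF)$ is a pure $A$-motive, and up to canonical isomorphism $\FF$ comes from a chain in $\MM(\FF)$ as in 1.
\end{enumerate}
\end{Proposition}

\begin{proof}
1. Conditions 1 and 2 of Definition~\ref{DefSheaf} hold by construction. The map $\tau_i$ equals $\tau$ on $\Spec A_L$ and is an isomorphism at $\infty$, because $T\Lambda_i=\Lambda_{i+1}$. So it is injective with cokernel $\coker\tau$, which gives condition 4.

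The morphism $\sigma$ is the base change of the field extension $\mathrm{Frob}_q:L\to L$. So flat base change \cite[Proposition~III.9.3]{Hs} gives $H^j(C_L,\s\F_i)\cong H^j(C_L,\F_i)\otimes_{L,\mathrm{Frob}_q}L$, and $\s\F_i$ and $\F_i$ have the same Euler characteristic $\chi$. Therefore
\[
\dim_L\coker\Pi_i\;=\;\chi(\F_{i+1})-\chi(\F_i)\;=\;\chi(\F_{i+1})-\chi(\s\F_i)\;=\;\dim_L\coker\tau_i\;=\;d.
\]
This is condition 3. Summing over $0\le i<l$ we get $ld=\dim_L(z^{-k}\Lambda_0/\Lambda_0)=kr$.

\smallskip\noindent
2. By condition 2 the $\Pi_i$ are isomorphisms on $\Spec A_L$. We use them to identify all $\F_i$ there with one module $M$. Then $\F_i=\CM_{\Lambda_i}$ for lattices with $\Lambda_i\subset\Lambda_{i+1}$ and $\Lambda_{i+l}=z^{-k}\Lambda_i$, and by condition 1 all $\tau_i$ restrict to the same map $\tau:\s M\to M$. Since the graph of $c$ misses $\infty$, condition 4 shows that $\tau$ has property 1 of Definition~\ref{DefMotive} and that $\tau_i$ is surjective at $\infty$. The latter means $T\Lambda_i=\Lambda_{i+1}$. So $\Lambda_0$ satisfies \eqref{EqPure} and $(\Lambda_i)$ is a chain.
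\end{proof}

In particular, by Lemma~\ref{LemChain} the ratio $k/l$ in \eqref{EqPure} equals the weight $d/r$ if $r>0$.

From now on we view all $\F_i$ as subsheaves of the constant sheaf $V$. A family of homomorphisms $f_i:\F_i\to\F'_i(D)$ commutes with the inclusions if and only if all $f_i$ are restrictions of a single $K$-linear map $f:V\to V'$. It then commutes with the $\tau_i$ if and only if $f\tau=\tau'f$. Thus
\begin{equation}\label{EqHom}
\Hom\bigl(\FF,\FF'(D)\bigr)\;=\;\{\,f\in\Hom_\tau(V,V') : f(\F_i)\subset\F'_i(D)\text{ for all }i\in\Z\,\}.
\end{equation}

\section{From pure $A$-motives to abelian $\tau$-sheaves}

We can now prove \cite[Theorem~3.1]{BH}, without its assumption of equal weights in part 2.

\begin{Theorem}\label{ThmExtend}
\begin{enumerate}
\item Every pure $A$-motive is of the form $\MM(\FF)$ for an abelian $\tau$-sheaf $\FF$ of the same rank and dimension, which has a period $(k,l)$ with $k$ and $l$ relatively prime.
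\item Let $\FF$ and $\FF'$ be any abelian $\tau$-sheaves. Every morphism $f:\MM(\FF)\to\MM(\FF')$ extends uniquely to a morphism $\FF\to\FF'(m\cdot\infty)$ for all sufficiently large integers $m$.
\end{enumerate}
\end{Theorem}

\begin{proof}
1. Apply Proposition~\ref{PropDict} to the chain of Lemma~\ref{LemChain}.

\smallskip\noindent
2. Let $(\Lambda_i)$ and $(\Lambda'_i)$ be the chains of $\FF$ and $\FF'$. By \eqref{EqHom} we must show that
\begin{equation}\label{EqPole}
f(\Lambda_i)\;\subset\;z^{-m}\Lambda'_i
\end{equation}
for all $i\in\Z$. For $i=0$ this holds when $m$ is large, since $\Lambda_0$ is finitely generated. By Lemma~\ref{LemTransport} it holds for $i$ if and only if it holds for $i+1$.
\end{proof}

The following consequence will not be needed for the equivalence.

\begin{Corollary}\label{CorWeight}
Every morphism $f$ between pure $A$-motives of different weights is zero.
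\end{Corollary}

\begin{proof}
Choose chains of periods $(k,l)$ and $(k',l')$. For $i=nll'$ the inclusion \eqref{EqPole} reads $f(\Lambda_0)\subset z^{n(kl'-k'l)-m}\Lambda'_0$. As $n\in\Z$ is arbitrary and $kl'\ne k'l$, this forces $f=0$.
\end{proof}

\begin{Remark}
The equality $T\Lambda_i=\Lambda_{i+1}$ in Proposition~\ref{PropDict} is where we need that $c$ avoids $\infty$. In characteristic $\infty$ part 2 of the theorem can fail for different weights; see \cite[Example~3.6]{BH}.
\end{Remark}

\section{The quasi-isogeny categories}

Allowing poles along arbitrary divisors of $C$ leads to the categories of \cite[\S6]{BH}.

\begin{Definition}[Quasi-morphism]\label{DefQHom}
A \emph{quasi-morphism} from $\FF$ to $\FF'$ is given by an effective divisor $D$ on $C$ and a morphism $f:\FF\to\FF'(D)$. Two of these, with divisors $D_1$ and $D_2$, are identified if they agree as morphisms to $\FF'(D_1+D_2)$. The resulting set is $\QHom(\FF,\FF')$. The composite of $f$ with $f':\FF'\to\FF''(D')$ is $(f'\otimes1)\circ f:\FF\to\FF''(D+D')$.

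The \emph{quasi-isogeny category} of abelian $\tau$-sheaves has the sets $\QHom(\FF,\FF')$ as morphisms. That of pure $A$-motives has the sets $\Hom(\MM,\MM')\otimes_AQ$ as morphisms.
\end{Definition}

\begin{Theorem}[Bornhofen--Hartl]\label{ThmEquiv}
In characteristic different from $\infty$, the functor $\FF\mapsto\MM(\FF)$ induces a $Q$-linear equivalence from the quasi-isogeny category of abelian $\tau$-sheaves to the quasi-isogeny category of pure $A$-motives.
\end{Theorem}

\begin{proof}
Let $\MM=\MM(\FF)$ and $\MM'=\MM(\FF')$. By \eqref{EqHom} both sets of morphisms are subsets of $\Hom_\tau(V,V')$, namely
\[
\QHom(\FF,\FF')=\bigcup_{D\ge0}\Hom\bigl(\FF,\FF'(D)\bigr),\qquad
\Hom(\MM,\MM')\otimes_AQ=\bigcup_{0\ne a\in A}a^{-1}\Hom(\MM,\MM').
\]
On both sides composition, addition and multiplication by $Q$ are those of linear maps, and restriction to $\Spec A_L$ does not change the linear map. So the functor is well defined and fully faithful once we show that the two subsets coincide.

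If $f\in\Hom(\FF,\FF'(D))$, choose $0\ne a\in A$ whose divisor is at least $D$ on $\Spec A$. Then $af(M)\subset M'$. Conversely let $af\in\Hom(\MM,\MM')$ with $0\ne a\in A$. Theorem~\ref{ThmExtend} gives $af\in\Hom(\FF,\FF'(m\cdot\infty))$ for some $m\ge0$. Hence $f\in\Hom(\FF,\FF'(D))$, where $D$ is the sum of $m\cdot\infty$ and the divisor of zeroes of $a$.

Essential surjectivity is part 1 of Theorem~\ref{ThmExtend}.
\end{proof}

This completes the proof of the main theorem. As a complement we recall why isogenies are invertible in these categories. The next statement is due to Papanikolas \cite[Proposition~3.4.5]{Pa} for dual $t$-motives; compare \cite[Proposition~6.9]{BH}. The short argument is Taelman's \cite[Proposition~3.1.2]{Ta}.

\begin{Proposition}\label{PropGeneric}
For pure $A$-motives $\MM$ and $\MM'$ one has $\Hom(\MM,\MM')\otimes_AQ=\Hom_\tau(V,V')$.
\end{Proposition}

\begin{proof}
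Choose $t\in A\smallsetminus\Fq$ and put $\theta:=c^\ast(t)$ and $S:=L[t,(t-\theta)^{-1}]$. As $A$ is finite over $\Fq[t]$, the modules $M$ and $M'$ have finite $L[t]$-bases, and these are $L(t)$-bases of $V$ and $V'$. The matrices $B$ and $B'$ of $\tau$ and $\tau'$ are invertible over $S$, because $t-\theta\in J$. The matrix $F$ of an element $f\in\Hom_\tau(V,V')$ satisfies $FB=B'\sigma(F)$. So the entries of $F$ and those of $\sigma(F)$ span the same $S$-module.

Let $h\in L[t]$ be the monic least common denominator of $F$. Then $h$ and the entries of $hF$ generate the unit ideal of $L[t]$. Applying $\sigma$ we see that $\sigma(h)$ is the monic least common denominator of $\sigma(F)$. Hence $\sigma(h)/h\in S^\times=L^\times\cdot(t-\theta)^{\Z}$. Both polynomials are monic of the same degree, so they are equal. Thus $h\in\Fq[t]\subset A$, and $hf(M)\subset M'$.
\end{proof}

\begin{Remark}
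An isogeny, of pure $A$-motives or of abelian $\tau$-sheaves, is injective with torsion cokernel. So it induces a bijection $V\to V'$, whose inverse lies in $\Hom_\tau(V',V)$. By Proposition~\ref{PropGeneric} and Theorem~\ref{ThmEquiv} it is an isomorphism in the respective quasi-isogeny category.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{Al} A.~\'Alvarez: \emph{Uniformizers for elliptic sheaves}, arXiv:math/9810108.

\bibitem{An} G.~Anderson: \emph{$t$-motives}, Duke Math.\ J.\ \textbf{53} (1986), 457--502.

\bibitem{BH} M.~Bornhofen, U.~Hartl: \emph{Pure Anderson motives and abelian $\tau$-sheaves}, Math.\ Z.\ \textbf{268} (2011), 67--100; arXiv:0709.2809.

\bibitem{Dr74} V.~G.~Drinfeld: \emph{Elliptic modules}, Math.\ USSR-Sb.\ \textbf{23} (1974), 561--592.

\bibitem{Dr77} V.~G.~Drinfeld: \emph{Commutative subrings of certain noncommutative rings}, Funct.\ Anal.\ Appl.\ \textbf{11} (1977), 9--12.

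\bibitem{Ha} U.~Hartl: \emph{Uniformizing the stacks of abelian sheaves}, in: Number Fields and Function Fields -- Two Parallel Worlds, Progr.\ Math.\ \textbf{239}, Birkh\"auser 2005, 167--222; arXiv:math/0409341.

\bibitem{Hs} R.~Hartshorne: \emph{Algebraic Geometry}, Graduate Texts in Math.\ \textbf{52}, Springer 1977.

\bibitem{LNV} E.~Lau, M.-H.~Nicole, A.~Vasiu: \emph{Stratifications of Newton polygon strata and Traverso's conjectures for $p$-divisible groups}, Ann.\ of Math.\ \textbf{178} (2013), 789--834; arXiv:0912.0506.

\bibitem{Mo} M.~Mornev: \emph{Tate modules of isocrystals and good reduction of Drinfeld modules}, arXiv:1910.11057.

\bibitem{Oo} F.~Oort: \emph{Minimal $p$-divisible groups}, Ann.\ of Math.\ \textbf{161} (2005), 1021--1036; arXiv:math/0403256.

\bibitem{Pa} M.~Papanikolas: \emph{Tannakian duality for Anderson--Drinfeld motives and algebraic independence of Carlitz logarithms}, Invent.\ Math.\ \textbf{171} (2008), 123--174; arXiv:math/0506078.

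\bibitem{Ta} L.~Taelman: \emph{Artin $t$-motifs}, J.\ Number Theory \textbf{129} (2009), 142--157; arXiv:0809.4351.

\bibitem{Yu} C.-F.~Yu: \emph{A note on supersingular abelian varieties}, arXiv:1412.7107.

\end{thebibliography}

\end{document}
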